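\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bP}{\mathbf P}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Exact level statistics of non-hydrogenic atoms in weak magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Schr\"odinger equation the level statistics of a Rydberg
atom with any finite number of quantum defects in a weak magnetic field, when
the number of overlapping manifolds diverges more slowly than any power of the
principal quantum number. No statistical hypothesis is made, and neither the
field nor the core is averaged over. The levels converge to the roots of an
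explicit random secular equation. For a single $s$-wave defect, the repulsion
is linear with an explicit slope, and the fraction of spacings larger than $s$
is asymptotic to $4e^{-s}/(\sqrt5\,s\ln^2s)$, whatever the non-integer defect.
\end{abstract}

\maketitle

Rydberg atoms in a magnetic field provide a direct test of the link between
classical motion and level statistics. The spectrum of hydrogen is expected to
be Poissonian while the motion is regular \cite{bt}, and to follow the Gaussian
Orthogonal Ensemble once it is chaotic. Other atoms differ from hydrogen by a
small ionic core, whose effect on the Rydberg electron is summarized by the
quantum defects $\delta_\ell$ \cite{seaton}.

Jonckheere, Gr\'emaud and Delande \cite{jgd} found numerically that, in a weak
field, the core produces statistics of a third kind, with linear repulsion and
an exponential tail. For one defect, they traced this to a secular equation
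like that of \v Seba's billiard \cite{seba}, whose poles are the hydrogenic
levels. They took these poles to be Poissonian and did not determine the
numerators in a magnetic field. They postponed the renormalization of the
equation and the case of several defects, and approximated the spacing
distribution by the semi-Poisson law $4s\exp(-2s)$.

The random equation was later solved by Bogomolny and coworkers. Assuming
independent poles, they obtained the two-point function \cite{bgs1} and the
spacing distribution \cite{bgs2}. For bounded numerators, the latter decays as
$e^{-cs}$ up to a power, with a rate $c>1$ that depends on the coupling. The
same two-point function describes large star graphs \cite{bbk}. For point
scatterers on tori, the rigorous results concern the displacement of the levels
\cite{ru} and the arithmetic cubic three-torus \cite{kurlberg,lutsko}, whose
limiting law is of a different type. To our knowledge, the random equation has
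not been derived for an atom.

In this letter we give such a derivation, for any finite set of defects. In
atomic units, the Hamiltonian of the $L_z=0$, even parity series is
\begin{equation}
H=-\frac{\nabla^2}{2}-\frac1r+\frac{\gamma^2}{8}r^2\sin^2\vartheta
+\sum_{\ell}V_\ell(r)\Pi_\ell .
\label{ham}
\end{equation}
Here $\ell$ runs over a finite set of even angular momenta and $\Pi_\ell$
projects on the corresponding channel. The core potentials are fixed, satisfy
$-C/r\le V_\ell\le0$, and vanish for $r>r_0$. Let
$f_\ell=\sqrt{2r}\,{\rm J}_{2\ell+1}(\sqrt{8r})$ and
$g_\ell=-\sqrt{2r}\,{\rm Y}_{2\ell+1}(\sqrt{8r})$ be the zero-energy Coulomb
waves. The defects are defined as usual: at $\gamma=0$, the regular zero-energy
solution is proportional to
$f_\ell\cos\pi\delta_\ell+g_\ell\sin\pi\delta_\ell$ beyond $r_0$. We assume
that none of them is an integer, and collect them in a diagonal matrix
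$\delta$. Square wells can produce any such values modulo 1.

We write $E=-1/2\nu^2$ and consider the levels with $N\le\nu\le N+1$, $N$ an
integer, at fixed field. There are about $N/2$ of them, coming from about $5J$
overlapping manifolds, where $J=\gamma^2N^7/16$. The limit is taken along any
sequence of pairs $(N,\gamma)$ such that
\begin{equation}
J\to\infty,\qquad \ln J/\ln N\to0 .
\label{regime}
\end{equation}

To describe the limit, let ${\sf K}(m)=\int_0^{\pi/2}(1-m\sin^2t)^{-1/2}dt$ and
introduce the probability density
\begin{equation}
a(p)=\begin{cases}
\dfrac{1}{\pi\sqrt{5-p}}\,{\sf K}\!\left(\dfrac{4p}{5-p}\right),&0<p<1,\\[3mm]
\dfrac{1}{2\pi\sqrt p}\,{\sf K}\!\left(\dfrac{5-p}{4p}\right),&1<p<5 .
\end{cases}
\label{density}
\end{equation}
Let $\bP(x)$ be the vector with components $\sqrt{2\ell+1}\,P_\ell(x)$, where
$P_\ell$ is a Legendre polynomial, and set $x_p=\sqrt{1-p/5}$ and
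\begin{equation}
w(p)=\frac{1}{10\,x_p\,a(p)},\qquad \bv(p)=\sqrt{w(p)}\,\bP(x_p).
\label{numer}
\end{equation}
The matrix $\varrho=a\,\bv\bv^T$ satisfies
$\int_0^5\varrho\,dp=\int_0^1\bP\bP^Tdx=1$. Take a Poisson sequence $e_i$ of
unit density and independent labels $p_i$ with density $a$, and define
\begin{equation}
M_\infty(\zeta)=\lim_{R\to\infty}\sum_{|e_i|<R}
\frac{\bv(p_i)\bv(p_i)^T}{e_i-\zeta}.
\label{minf}
\end{equation}

Our main result is the following. \emph{Choose $\nu$ uniformly in $[N,N+1]$. In
the limit (\ref{regime}), the unfolded levels $N(\nu_j-\nu)/2$ of $H$ converge
in law, as a point process, to the roots of}
\begin{equation}
\det\left[M_\infty(\zeta)-\pi\cot\pi\delta\right]=0 .
\label{secular}
\end{equation}
\emph{The cumulative distribution of the spacings in the window converges to
that of the roots, $I(s)$, at its continuity points.}

The core thus enters only through its defects. Reversing the energy axis
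changes $\delta$ into $-\delta$, which proves in this regime the symmetry
between $\delta$ and $1-\delta$ observed in \cite{jgd}.

Both ends of the distribution can be made explicit. \emph{For a single
non-integer defect in the channel $\ell=0$,}
\begin{align}
I(s)&\sim\frac{\alpha s^2}{2}\quad(s\to0),\quad
\alpha=\frac{\pi}{6}\left\langle
\frac{(w_0+w_1+w_2)^{3/2}}{\sqrt{w_0w_1w_2}}\right\rangle,
\label{small}\\
1-I(s)&\sim\frac{4}{\sqrt5}\,\frac{e^{-s}}{s\ln^2s}\quad(s\to\infty),
\label{large}
\end{align}
\emph{where the $w_i$ are independent copies of $w(p)$, and
$\pi\sqrt3/2<\alpha<\infty$.} The decay rate is exactly 1. It is neither the
value 2 of \cite{jgd} nor the coupling-dependent rate of \cite{bgs2}, because
the atomic numerators are unbounded.

The mechanism is that each manifold supplies a ladder of levels with its own
step. As $\nu$ varies, the phases of these ladders become independent, like
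those of the bonds of a star graph \cite{bbk,kmw}. The work lies in showing
that the core sees these ladders with the amplitudes (\ref{numer}), and that
the distant levels add no constant to Eq.~(\ref{secular}). Below, probabilities
refer to the choice of $\nu$, and operator estimates are in norm. A random
$o(1)$ tends to zero in probability. All estimates hold equally for
$|\nu-N|\le2$.

We first express the number $\cN(\nu)$ of levels below $E$ through hydrogenic
quantities. We use the coordinates $\xi,\eta=(r\pm z)/\nu$ and the scalar
product $(\cdot|\cdot)$ with weight $1/\nu r$, as in the oscillator
representation \cite{dg}. Multiplying the Schr\"odinger equation by $\nu r$
gives $\langle\psi|H-E|\psi\rangle=(\psi|\cH-\nu-B^*B|\psi)$, with
\begin{equation}
\cH=\hat n+\lambda W,\quad W=\xi\eta(\xi+\eta),\quad
\lambda=\frac{\gamma^2\nu^4}{16},
\end{equation}
and
$\hat n=-\partial_\xi\xi\partial_\xi-\partial_\eta\eta\partial_\eta+(\xi+\eta)/4$.
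The operator $B=\sum_\ell|V_\ell|^{1/2}\Pi_\ell$ maps into the ordinary $L^2$
space, and $\|B\|^2=O(N)$. Let $n_\pm$ count the positive or negative
eigenvalues of an operator. Comparing the two Schur complements of
$\left(\begin{smallmatrix}\cH-\nu&B^*\\B&1\end{smallmatrix}\right)$ yields the
exact relation
\begin{equation}
\cN(\nu)=n_-(\cH-\nu)+n_-(1-\cG),
\label{count}
\end{equation}
where $\cG=B(\cH-\nu)^{-1}B^*$.

The eigenstates of $\hat n$ are the Laguerre functions
$|n_1n_2)\propto e^{-(\xi+\eta)/2}L_{n_1}(\xi)L_{n_2}(\eta)$, with eigenvalue
$n=n_1+n_2+1$. Their overlaps with the spherical states $|n\ell)$ are discrete
Chebyshev polynomials in $x=(n_1-n_2)/n$, so that
\begin{equation}
(n_1n_2|n\ell)=n^{-1/2}\left[\sqrt{2\ell+1}\,P_\ell(x)+O(1/n)\right].
\label{cg}
\end{equation}
The radial part of $|n\ell)$ is the regular Coulomb wave of energy $E$ and
charge $n/\nu$, with leading term
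$2(2r)^\ell\prod_{|i|\le\ell}[(n+i)/\nu]^{1/2}/(2\ell+1)!$. Up to this
prefactor, it is analytic in the charge and the energy. Hence, for $n\le2N$,
\begin{equation}
b_{n\ell}\equiv B|n\ell)=b_\ell+O\!\left(\frac{|n-\nu|+1}{N}\right),
\label{bn}
\end{equation}
where $b_\ell=|V_\ell|^{1/2}Y_{\ell0}f_\ell/r$. We denote by $F$ the map
$\beta\mapsto(\langle b_\ell|\beta\rangle)_\ell$.

We also use a basic formula of quantum defect theory \cite{seaton}. For large
$\nu$ away from the integers, the radial Coulomb Green's function is
$\pi f_\ell(r_<)[g_\ell-\cot(\pi\nu)f_\ell](r_>)+o(1)$. Thus
\begin{equation}
\sum_{n,\ell}\frac{|b_{n\ell}\rangle\langle b_{n\ell}|}{n-\nu}
=\cG_*-\pi\cot(\pi\nu)F^*F+o(1),
\label{free}
\end{equation}
where the compact operator $\cG_*$ has the radial kernel
$\pi f_\ell(r_<)g_\ell(r_>)$ between two factors $|V_\ell|^{1/2}$. Put
$L=N^{1/6}$. By Eq.~(\ref{bn}), the terms with $|n-N|\le L$ give the cotangent
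up to $o(1)$. The remaining terms therefore sum to $\cG_*+o(1)$.

The field couples neighboring manifolds with a strength $J\gg1$, but this
coupling can be removed by averaging \cite{weinstein}. The operators $\xi$,
$\eta$ and $\hat n$ are linear in the generators of $so(2,1)\oplus so(2,1)$. A
polynomial of degree $m$ in these generators changes $n$ by at most $m$, and
its matrix elements are polynomials of degree at most $m$ in $n_1,n_2$. A
commutator lowers the total degree by one. Denote by $W_d$ the part of $W$ that
changes $n$ by $d$, and similarly for other operators. Set
\begin{gather*}
Z_1=\sum_{d\ne0}\frac{W_d}{d},\qquad X=\tfrac12[Z_1,W+W_0],\\
Z=\lambda Z_1+\lambda^2\sum_{d\ne0}\frac{X_d}{d}.
\end{gather*}
We truncate $Z$ to $|n-N|\le2L$, so that $\|Z\|=O(J)$, and put $U=e^Z$. The
exponential series shows that $e^{tZ}$, $|t|\le1$, moves $n$ by more than $L/4$
only with an amplitude smaller than any power of $1/N$.

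Let $\Pi$ project on $|n-N|\le L$. In the Taylor expansion of $U\cH U^*\Pi$,
the truncation is then negligible. A term of order $\lambda^j$ has degree at
most $2j+1$, hence norm $O(J^jN^{1-j})$. Stopping at second order, we get
\begin{equation}
U\cH U^*\Pi=\cK\Pi+O(J^3/N^2),\quad
\cK=\bigoplus_n\,(n+\lambda n^3Q_n).
\label{normal}
\end{equation}
Here $Q_n$ is the restriction of $n^{-3}W_0+\kappa n^{-5}X_0$ to the manifold
$n$, and $\kappa=\gamma^2N^4n^2/16=O(J/N)$. We have frozen $\nu=N$ in $\kappa$,
which costs $O(J^2/N^2)$. The matrices $Q_n$ are bounded and independent of
$\nu$.

Let $p_{nj}$ be the even eigenvalues of $Q_n$, and $\bu_{nj}$ the vector of
overlaps of the corresponding eigenstate with the $|n\ell)$. Let $t_{nj}$ be
the value of $\nu$ near $n$ at which $n+\lambda n^3p_{nj}=\nu$. Since
$d(\lambda n^3)/d\nu=O(J/N)$, the eigenvalues of $\cK-\nu$ are
$(t_{nj}-\nu)[1+O(J/N)]$. We define
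\begin{equation}
M(z)=\sum_{|n-N|\le L}\sum_j\frac{\bu_{nj}\bu_{nj}^T}{t_{nj}-z}.
\end{equation}
With probability tending to one,
\begin{equation}
\min|t_{nj}-\nu|\ge N^{-21/20},\quad
\sum_{n,j}\frac{|\bu_{nj}|^2+N^{-1}}{|t_{nj}-\nu|}\le N^{1/20}.
\label{typical}
\end{equation}
Indeed, only $O(JN)$ of the $t_{nj}$ are near the window, which gives the first
bound. Once it holds, the sum has mean $O(J\ln N)$, because
$\sum_j|\bu_{nj}|^2$ is the number of channels. From now on we assume
(\ref{typical}).

We can now evaluate $\cG$. Let $\Gamma$ equal $|\cK-\nu|^{-1/2}$ on the range
of $\Pi$, and $|\hat n-\nu|^{-1/2}$ on its complement. Equations (\ref{bn}) and
(\ref{typical}), with $\|B\|^2=O(N)$ for $n>2N$, give
\begin{equation*}
\|\Gamma\|^2=O(N^{21/20}),\qquad\|\Gamma B^*\|^2=O(N^{1/20}).
\end{equation*}
On the complement, $U\cH U^*$ differs from $\cH$ by $O(J)$. There, the
compression of $\cH-\nu$ splits into two blocks. The lower one is
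$\hat n-\nu+O(J)$, and the upper one is at least $\hat n-\nu$ because $W\ge0$.
Together with Eq.~(\ref{normal}), this shows that
$\Gamma(U\cH U^*-\nu)\Gamma$ is block diagonal, with a bounded inverse, up to
an error $O(J/L)$. Consequently
\begin{equation}
n_-(\cH-\nu)=\#\{t_{nj}<\nu\}+{\rm const},
\label{hyd}
\end{equation}
and dropping that error changes $\cG$ by
$O(J/L)\|\Gamma UB^*\|^2$.

Next, $U$ hardly affects the coupling to the core. By Eqs.~(\ref{cg}) and
(\ref{bn}), the part of $B^*$ in $|n-N|\le2L$ is
$\sum_\ell|h_\ell)\langle b_\ell|+O(N^{-3/4})$, where $h_\ell$ has the slowly
varying components $[(2\ell+1)/N]^{1/2}P_\ell(x)$. The matrix $Z$ is real,
banded and antisymmetric, and its entries vary by $O(J/N)$ from site to site.
Its row sums are therefore $O(J/N)$. This includes the rows with $n_1$ or $n_2$
near zero, since the polynomial entries vanish when they leave the quadrant.
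Hence $Zh_\ell$ has norm $O(J\sqrt L/N)$, apart from a term $O(J)$ located at
the truncation. Using $U-1=\int_0^1e^{tZ}Z\,dt$, we obtain
\begin{equation*}
\|\Gamma(U-1)B^*\|=O(N^{-3/4}\|\Gamma\|+J/\sqrt L)\le N^{-1/12+o(1)}.
\end{equation*}
We may thus replace $UB^*$ by $B^*$ in $\cG$, and the error $O(J/L)$ is
negligible.

It remains to add the three blocks. The central one contributes $F^*MF+o(1)$,
by Eq.~(\ref{bn}). In the lower one, the field is a relative perturbation of
order $J/L$ and can be dropped. In the upper one, the resolvent is bounded
above by its field-free value. For a lower bound, take a unit vector $\beta$
and use the trial vector $(\hat n-\nu)^{-1}B^*\beta$, cut at $n\le mN$, in the
variational formula for the inverse. The cut costs $O(1/m)$ because
$\|B\|^2=O(N)$. The field costs $O(Jm^3/L)$ because the trial vector has
squared norm $O(1/L)$. Letting $N$ and then $m$ diverge, the field drops out of
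this block too. By the remark following Eq.~(\ref{free}),
\begin{equation}
\cG=\cG_*+F^*M(\nu)F+o(1).
\label{green}
\end{equation}

This is the renormalization left open in \cite{jgd}. To bring in the defects,
consider $D_c=1-\cG_*-cF^*F$ for real $c$. In the channel $\ell$, a null vector
of $D_c$ corresponds to a regular zero-energy solution proportional to
$\pi g_\ell+cf_\ell$ beyond $r_0$. So $D_c$ is singular exactly when
$c=\pi\cot\pi\delta_\ell$ for some $\ell$. Fix any other $c$. Since changing
$c$ is a rank-one perturbation in each channel,
$\tau=FD_c^{-1}F^*=(\pi\cot\pi\delta-c)^{-1}$.

The form $D_c-F^*(M-c)F$ is the direct sum of its restrictions to $\ker F$ and
to the range of $D_c^{-1}F^*$. The first does not depend on $M$. The second is
$\tau-\tau(M-c)\tau=\tau(\pi\cot\pi\delta-M)\tau$. Equations (\ref{count}),
(\ref{hyd}) and (\ref{green}) thus give
\begin{equation}
\cN(\nu)=\#\{t_{nj}<\nu\}+n_+[M(\nu)-\pi\cot\pi\delta]+{\rm const}.
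\label{key}
\end{equation}
This holds with probability tending to one, provided $M-\pi\cot\pi\delta$ and
its inverse are bounded in probability. That condition will follow from the
convergence of $M$.

We now analyze a single manifold. By the Laguerre recursion, $n^{-3}W_0$ is
tridiagonal in $k=(n_1-n_2)/2$. Its diagonal entries are $3(1-x^2)+n^{-2}$ and
its off-diagonal entries are $1-(x\pm1/n)^2$. Acting on
$\psi(\varphi)=\sum_kc_ke^{ik\varphi}$, it is a semiclassical operator with
$\hbar=2/n$, $x=-i\hbar\partial_\varphi$ and symbol
\begin{equation}
p(x,\varphi)=(1-x^2)(3+2\cos\varphi).
\end{equation}
Up to a shift by 1, this is the adiabatic invariant of Solov'ev and Herrick
\cite{solovev}; see \cite{braun} for the discrete WKB treatment. Let $A(p)$ be
the fraction of the cylinder $|x|\le1$ where the symbol is less than $p$:
\begin{equation*}
1-A(p)=\frac1\pi\int_0^\pi
\left(1-\frac{p}{3+2\cos\varphi}\right)_+^{1/2}d\varphi .
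\end{equation*}
Differentiation gives $A'=a$. Cutting the even part of $Q_n$ into blocks of
size $\sqrt n$, each Toeplitz up to $O(n^{-1/2})$, we find uniformly in $p$
\begin{equation}
\#\{j:p_{nj}<p\}=nA(p)/2+O(N^{2/3}).
\label{weyl}
\end{equation}

For finer information we use the Bohr-Sommerfeld theorem \cite{bs}. For a
self-adjoint semiclassical operator with one degree of freedom, consider an
interval where the level sets are compact and regular. There, the eigenvalues
are given to all orders in $\hbar$ by one quantization condition per closed
curve, and the eigenvectors are combinations of the associated WKB states. The
expansions are smooth in the energy and in the parameters of the symbol, here
$\kappa$. To apply the theorem, continue the entries of $Q_n$ to all $k$,
switching off the $\kappa$ term beyond $|x|=2$. The region $|x|>1$ decouples
exactly and has no spectrum above $O(\kappa+1/n)$.

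Fix a finite union $G$ of closed intervals in $(0,1)\cup(1,5)$. For $p<1$, the
level set consists of two curves exchanged by parity, and each solution of the
quantization condition gives one even state. For $p>1$, it is one symmetric
oval, and the even states satisfy the condition on half of it. In both cases
the $p_{nj}$ in $G$ are, up to $O(n^{-2})$, the solutions of
\begin{equation}
\theta_n(p)\in\mathbb Z,\qquad \theta_n(p)=nA(p)/2+O(J),
\label{bs}
\end{equation}
where the error bound holds for every derivative in $p$.

The level set crosses $\varphi=0$ at $x=\pm x_p$, with speed $10x_p$, and its
total period is $4\pi a(p)$. With $\int|\psi|^2d\varphi=2\pi$, each of the two
WKB branches has squared amplitude $2\pi/(40\pi a\,x_p)=w/2$ there. They add in
phase for an even state, so $\psi(0)^2\simeq2w$. By Eq.~(\ref{cg}),
$\bu_{nj}=n^{-1/2}[\bP(-i\hbar\partial_\varphi)\psi](0)+O(1/n)$. Since $\bP$ is
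even,
\begin{equation}
\bu_{nj}=\pm(2/n)^{1/2}\,\bv(p_{nj})+O(1/n).
\label{amp}
\end{equation}

The crucial property is the independence of the phases
$\Theta_n(\nu)=\theta_n[(\nu-n)/\lambda n^3]$. Put $p_n=(N-n)/J$. We claim
that, for each $q$ and any $q$ distinct manifolds with $p_n\in G$, the joint
law of the $\Theta_n$ modulo 1 is uniform up to a discrepancy $O(N^{-c_q})$,
with $c_q>0$.

First, $\sum_im_ia(y_i+t)$ cannot be constant for small $t$ if the
$y_i\in G$ are distinct and $m\ne0$. Indeed, both branches in
Eq.~(\ref{density}) continue analytically to the upper half plane and diverge
logarithmically at $p=1$. Let $y_1$ be the smallest point with $m_1\ne0$, and
let $t$ approach $1-y_1$ from the upper half plane. The first term diverges.
Every other term is either the branch $p<1$ evaluated in $(1,2)$, or the branch
$p>1$ evaluated in $(1,6)$, and stays bounded.

Thus the analytic functions $\Phi_j=\sum_im_iA^{(j)}(y_i)$, $j\ge2$, have
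common zeros on the compact set $y\in G^q$, $|m|=1$ only where two $y_i$
coincide. By the Noetherian property, finitely many of them,
$\Phi_2,\dots,\Phi_D$, have the same common zeros. The \L ojasiewicz inequality
\cite{bm} states that, for analytic $f$ and $g$ on such a set,
$|f|\ge c|g|^C$ whenever the zeros of $f$ are zeros of $g$. We take
$f=\sum_{j=2}^D\Phi_j^2$ and $g=\prod_{i<j}(y_i-y_j)$. For points spaced by at
least $1/J$, this gives $\max_{2\le j\le D}|\Phi_j|\ge|m|J^{-C}$, with a new
constant $C$.

Now let $m$ be a non-zero integer vector and $\Psi=\sum_im_i\Theta_{n_i}$. By
Eq.~(\ref{bs}), $\Psi^{(j)}=NJ^{-j}\Phi_j/2+O(|m|J)$, where
$y_i=(\nu-n_i)/J$. The window therefore splits into $J^{O(1)}$ intervals, on
each of which one derivative of order $2\le j\le D$ exceeds $NJ^{-O(1)}$ in
modulus. Van der Corput's lemma, which bounds $\int e^{2\pi i\Psi}$ by
$C_j(\min|\Psi^{(j)}|)^{-1/j}$, gives
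\begin{equation}
\left|\int_N^{N+1}e^{2\pi i\Psi}d\nu\right|\le J^{O(1)}N^{-1/D}
\end{equation}
uniformly in $m$. The claim follows from the Erd\H os-Tur\'an-Koksma
inequality \cite{kn}.

Consider the poles $e=N(t_{nj}-\nu)/2$ with their labels $p_{nj}$. A manifold
with $p_n\in G$ has at most one pole in a fixed interval $\Delta$. It has one
when $\Theta_n$ lies in an arc of length $|\Delta|a(p_n)/J+O(J^{-2})$. The
$q$th factorial moments are thus Riemann sums over $q$ distinct manifolds, with
a total error $O(J^qN^{-c_q})+o(1)$. This vanishes by Eq.~(\ref{regime}). Hence
the poles with labels in $G$ converge to a Poisson process of intensity
$a(p)\,de\,dp$. By Eq.~(\ref{weyl}), the mean number of other poles in $\Delta$
tends to $|\Delta|(1-\int_Ga)$, which can be made arbitrarily small.

Convergence of the poles does not yet imply that of $M$, whose sum is only
conditionally convergent in the limit. Let $0\le\chi\le1$ be smooth and
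supported inside $G$, and let $M^\chi$ be $M$ with a factor $\chi(p_{nj})$ in
each term. Define
\begin{equation*}
\cS(p)=\int\frac{\chi(p')\varrho(p')}{p'-p-i0}\,dp' .
\end{equation*}
By Eqs.~(\ref{bs}) and (\ref{amp}), we may replace the $p_{nj}$ by the exact
solutions of $\theta_n\in\mathbb Z$, and $\bu\bu^T$ by $\varrho/\theta_n'$.
Because of (\ref{typical}), the total error is $o(1)$.

As a function of $\theta$, the summand varies on the scale $N$, apart from a
simple pole. We subtract this pole with a smooth even cutoff, use
$\sum_m(m-\theta)^{-1}=-\pi\cot\pi\theta$, and replace the remaining sum by an
integral. The manifold $n$ then contributes
\begin{equation*}
(\lambda n^3)^{-1}
\left[-\pi\chi\varrho\cot\pi\theta_n+{\rm Re}\,\cS+O(1/N)\right],
\end{equation*}
evaluated at $p=(\nu-n)/\lambda n^3$. The function $\cS$ is smooth and has an
integrable derivative. Its sum over $n$ is therefore a Riemann sum converging
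to ${\rm PV}\!\int\cS\,dp=i\pi\int\chi\varrho$, whose real part is zero. At
$z=N+i$, the sum over $j$ is an ordinary Riemann sum, and the same argument
applies. We obtain
\begin{align}
M^\chi(\nu)&=-\frac\pi J\sum_n(\chi\varrho)(p_n)\cot\pi\Theta_n+o(1),
\label{star}\\
M^\chi(N+i)&=i\pi\int\chi\varrho\,dp+o(1).
\label{mchi}
\end{align}
Freezing the coefficients at $p_n$ in Eq.~(\ref{star}) costs $O(\ln J/J)$ in
probability.

In Eq.~(\ref{star}), the terms with $\Theta_n$ within $Ra(p_n)/J$ of an integer
give $\sum_{|e|<R}\chi\bv\bv^T/e+o(1)$. The other terms are odd functions of
the phases, each with mean square $O(1/JR)$. By the independence of pairs of
phases, their sum has mean square $O(1/R)+o(1)$.

The remainder $M-M^\chi$ contains the states near the separatrix and near the
edges of the manifolds. We control it without describing these states. On
slowly varying vectors, $Q_n$ acts as multiplication by its row sum
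$5(1-x^2)+O(J/N)$. So, for $z=N+i$, applying $n+JQ_n-z$ to the vector
$n^{-1/2}\bP(x)/[n+5J(1-x^2)-z]$ reproduces the states $|n\ell)$ up to
$O(J^2/N)$. Since $t_{nj}=n+Jp_{nj}+O(JL/N)$, summing over $n$ gives
\begin{equation*}
M(N+i)=\pi\!\int_0^1\!\bP\bP^T\cot\pi[5J(1-x^2)-i]\,dx+o(1).
\end{equation*}
The cotangent equals $i$ plus an absolutely convergent series of oscillating
exponentials. By the Riemann-Lebesgue lemma, $M(N+i)\to i\pi$. With
Eq.~(\ref{mchi}), $(M-M^\chi)(N+i)\to i\pi\int(1-\chi)\varrho$.

We now use Boole's identity, in the form given in \cite{aw}. Let
$f(t)=\sum_jc_j/(t_j-t)$ with $c_j\ge0$. If $t$ has a Cauchy law of center $N$
and width 1, then $f(t)$ has a Cauchy law of center ${\rm Re}f(N+i)$ and width
${\rm Im}f(N+i)$. The density of $t$ is bounded below on the window. Applying
this to the quadratic forms of $M-M^\chi$ shows that this remainder is small in
probability when $\chi$ is close to 1.

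Thus $M(\nu)$ is approximated in probability by the finite sum over nearby
poles, as $N\to\infty$, then $R\to\infty$, then $\chi\to1$. The same is true at
$\nu+2\zeta/N$, whose law is asymptotically that of $\nu$. It is also true of
the series (\ref{minf}), which converges as a sum of independent symmetric
terms because $\langle|\bv|^2\rangle$ is finite. Hence the poles and the values
of $M(\nu+2\zeta/N)$ at finitely many $\zeta$ converge jointly in law to the
$e_i$ and $M_\infty(\zeta)$.

The function $M_\infty$ is stationary, since shifting the cutoff changes the
sum by $O(1/R)$ in mean. Its imaginary part is positive definite in the upper
half plane. So neither $\det(M_\infty-\pi\cot\pi\delta)$ nor
$\bv^T(M_\infty-\pi\cot\pi\delta)^{-1}\bv$, for fixed $\bv\ne0$, vanishes
identically. By stationarity, both are almost surely non-zero at any given
point. This justifies Eq.~(\ref{key}), and shows that each $e_i$ is a simple
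pole of the determinant.

The eigenvalues of $M_\infty$ increase between poles, and at each pole one of
them jumps from $+\infty$ to $-\infty$. The limit of the right-hand side of
Eq.~(\ref{key}) therefore counts the roots of Eq.~(\ref{secular}). This proves
the convergence of the point process. Moreover, Eqs.~(\ref{key}) and
(\ref{weyl}) show that the window contains $N/2+o(N)$ levels. The probability
of an empty interval of length $s$ converges to its value $\Omega(s)$ for the
roots. These functions are convex, so their derivatives converge too. Since
$-\Omega'=1-I$, the main result is proved.

We turn to the single channel $\ell=0$, where the numerators are $w_i=w(p_i)$.
They have mean 1. Their negative moments are finite, because $w$ vanishes only
like an inverse logarithm, at the separatrix. Near $p=5$, we have
$a\simeq1/(4\sqrt5)$ and $w\simeq2/\sqrt{5-p}$, so that
\begin{equation}
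\Prob(w>t)\sim\frac{1}{\sqrt5\,t^2}.
\label{wtail}
\end{equation}
These large numerators belong to states localized near the plane perpendicular
to the field. Write $h=M_\infty-\pi\cot\pi\delta$. We will use Bennett's
inequality: a centered Poisson sum with variance $\sigma^2$ and terms bounded
by $b$ exceeds $y$ in modulus with probability at most
$2(e\sigma^2/by)^{y/b}$.

Small spacings come from clusters of three poles. This argument, and its
extension to unequal numerators, are due to \cite{bgs1}; we only check that it
survives the tail (\ref{wtail}). Each spacing contains exactly one pole. Put it
at the origin, with numerator $w_0$. Call another pole strong if
$|e|<\Lambda s\max(1,w)$, where $\Lambda\ge\max(2,12/w_0)$. The number of
strong poles is Poissonian with mean at most $4\Lambda s$.

Let $T$ be $h$ without the central and strong poles; it is increasing on
$[-s,s]$. The sums $sT(\pm s)$ have terms bounded by $2/\Lambda$, variance at
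most $8s/\Lambda$ and mean $O(s)$. Hence $s\max|T|\le w_0$, except with
probability $O(s^3/w_0^3)$. When this bound holds, there is no root within
distance $s$ on a side of the origin that has no strong pole. A spacing below
$s$ then needs two strong poles, so its conditional probability is
$O[s^2\max(1,w_0^{-2})]$. This allows dominated convergence in $w_0$.

At fixed $w_0$, three strong poles have probability $O(s^3)$, and $sT\to0$ in
probability. Letting $s\to0$ and then $\Lambda\to\infty$, we are left with the
equation $\sum_{i=0}^2w_i/(e_i-\zeta)=0$, where $e_0=0$. With
$S=w_0+w_1+w_2$, the squared distance between its two roots is
\begin{equation*}
S^{-2}\left\{[(w_0+w_2)e_1+(w_0+w_1)e_2]^2-4Sw_0e_1e_2\right\}.
\end{equation*}
This quadratic form has determinant $4w_0w_1w_2/S^3$. It is below $s^2$ on an
ellipse of area $\pi s^2S^{3/2}/(2\sqrt{w_0w_1w_2})$. Only one of the six
orderings of the poles is to be counted, which gives Eq.~(\ref{small}). The
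average is finite because $\langle w\rangle$ and $\langle w^{-1/2}\rangle$ are.
The inequality of arithmetic and geometric means gives $\alpha>\pi\sqrt3/2$.

For large spacings, we compute $\Omega(s)$. There are two ways to have no root
in $[0,s]$. Either the interval has no pole, and $h(0)>0$ or $h(s)<0$; or it
has one pole, and $h(0)>0>h(s)$. Let $h_o$ be $h$ without the poles in $[0,s]$.
Then
\begin{equation*}
h_o(0)=-\ln s+X_-+X_+-\pi\cot\pi\delta .
\end{equation*}
Here $X_-$ comes from $e<0$, with the mean of the terms $e<-1$ subtracted. It
does not depend on $s$ and has only negative terms, so all its positive
exponential moments are finite. The variable $X_+$ is the centered sum of $w/e$
over $e>s$.

By Eq.~(\ref{wtail}), the mean number of terms of $X_+$ above $u\ln s$ is
asymptotic to $\epsilon_s/u^2$, where $\epsilon_s=1/(\sqrt5\,s\ln^2s)$. Fix a
small $u'>0$. Two terms above $u'\ln s$ occur with probability $O(s^{-2})$. The
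smaller terms have variance $O(\ln s/s)$, so their centered sum exceeds
$2u'\ln s$ with probability $O(s^{-2})$. The event $X_->u'\ln s$ is rarer
still. A large deviation is thus due to a single term, and for each $u>0$
\begin{equation}
\Prob[h_o(0)>(u-1)\ln s]\sim\epsilon_s/u^2 .
\label{jump}
\end{equation}
Also $h_o(0)/\ln s\to-1$ in probability. By reflection, the same holds for
$-h_o(s)$. The configurations with no pole therefore contribute
$2\epsilon_se^{-s}$ to leading order.

Those with one pole contribute $e^{-s}$ times the mean of
\begin{equation*}
\mu=\int_0^s\Prob\left[w>\max\{-e\,h_o(0),(s-e)h_o(s)\}\right]de .
\end{equation*}
For the typical values $h_o(s)\simeq-h_o(0)\simeq\ln s$, Eq.~(\ref{wtail})
gives $\mu\sim2\epsilon_s$. Larger values only decrease $\mu$. The event that
$h_o(s)$ or $-h_o(0)$ is below $(1-u)\ln s$ has probability $O(\epsilon_s)$, by
Eq.~(\ref{jump}). On it, $\mu\le4/\ln s$ as long as
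$\Sigma=h_o(s)-h_o(0)\ge\frac12\ln s$, which gives a contribution
$o(\epsilon_s)$.

Finally, $\Sigma$ is the sum of the positive terms $ws/[e(e-s)]$. Its Laplace
transform is
\begin{equation*}
\langle e^{-2\Sigma}\rangle=
\exp\left[-\!\int_{e\notin[0,s]}\!
\left\langle1-\exp\frac{-2ws}{e(e-s)}\right\rangle de\right],
\end{equation*}
which is at most $s^{-4+o(1)}$. Hence $\Sigma<\frac12\ln s$ has probability at
most $s^{-3+o(1)}$, and is negligible since $\mu\le s$. Altogether
$\Omega(s)\sim4\epsilon_se^{-s}$. Bounding the derivative of the convex
function $\Omega$ by difference quotients gives $-\Omega'\sim\Omega$, which is
Eq.~(\ref{large}).

The scope of these results should be kept in mind. The scaled energy is
$E\gamma^{-2/3}\simeq-\frac12(N/16J)^{1/3}$, and it tends to $-\infty$ in the
limit (\ref{regime}). The computations of \cite{jgd}, at scaled energy $-0.5$,
correspond to $J\simeq N/16$ and are not covered. Neither is the electric
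field: there, neighboring ladders have nearly the same step and our proof of
independence fails. Equation (\ref{large}) requires $\ln s$ to be large, so it
does not conflict with a good semi-Poisson fit at moderate spacings.

In conclusion, intermediate statistics in a weak magnetic field follow from the
Hamiltonian (\ref{ham}) alone. In the regime (\ref{regime}), the limiting
spectrum is determined by the quantum defects through Eq.~(\ref{secular}), with
numerators given by elliptic integrals and Legendre polynomials. For one
$s$-wave defect, the slope at the origin and the leading tail are independent
of the core, and the tail is set by the states that lie near the plane
perpendicular to the field.

\begin{thebibliography}{99}
\bibitem{bt} M. V. Berry and M. Tabor, Proc. R. Soc. London A {\bf 356}, 375
(1977).
\bibitem{seaton} M. J. Seaton, Rep. Prog. Phys. {\bf 46}, 167 (1983).
\bibitem{jgd} T. Jonckheere, B. Gr\'emaud and D. Delande, Phys. Rev. Lett.
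{\bf 81}, 2442 (1998).
\bibitem{seba} P. \v Seba, Phys. Rev. Lett. {\bf 64}, 1855 (1990).
\bibitem{bgs1} E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E {\bf 63},
036206 (2001).
\bibitem{bgs2} E. Bogomolny, O. Giraud and C. Schmit, Phys. Rev. E {\bf 65},
056214 (2002).
\bibitem{bbk} G. Berkolaiko, E. B. Bogomolny and J. P. Keating, J. Phys. A
{\bf 34}, 335 (2001).
\bibitem{ru} Z. Rudnick and H. Uebersch\"ar, arXiv:1208.5920.
\bibitem{kurlberg} P. Kurlberg, arXiv:1805.02428.
\bibitem{lutsko} C. Lutsko, arXiv:2610.10031.
\bibitem{kmw} J. P. Keating, J. Marklof and B. Winn, Commun. Math. Phys.
{\bf 241}, 421 (2003).
\bibitem{dg} D. Delande and J. C. Gay, J. Phys. B {\bf 17}, L335 (1984).
\bibitem{weinstein} A. Weinstein, Duke Math. J. {\bf 44}, 883 (1977).
\bibitem{solovev} E. A. Solov'ev, JETP Lett. {\bf 34}, 265 (1981);
D. R. Herrick, Phys. Rev. A {\bf 26}, 323 (1982).
\bibitem{braun} P. A. Braun, Rev. Mod. Phys. {\bf 65}, 115 (1993).
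\bibitem{bs} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e A {\bf 41},
291 (1984); S. V\~u Ng\d{o}c, Commun. Pure Appl. Math. {\bf 53}, 143 (2000),
and arXiv:2603.25601, Sec.~6.
\bibitem{bm} E. Bierstone and P. D. Milman, Publ. Math. IH\'ES {\bf 67}, 5
(1988).
\bibitem{kn} L. Kuipers and H. Niederreiter, {\it Uniform Distribution of
Sequences} (Wiley, New York, 1974).
\bibitem{aw} M. Aizenman and S. Warzel, Probab. Theory Relat. Fields
{\bf 163}, 61 (2015).
\end{thebibliography}

\end{document}
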